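\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dv}{div}

\title[Diophantine septuples over $\Q(i)$]{Diophantine tuples: infinitely many septuples over $\Q(i)$ and infinitely many
octuples over a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Diophantine $m$-tuple in a field is a set of $m$ nonzero elements such that the product of any two of them is one less
than a square. We prove that $\Q(i)$ contains infinitely many Diophantine septuples. More precisely, a curve of genus one
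and positive rank parametrises Diophantine triples in $\Q(i)$, each of which lies in infinitely many septuples. We also
give a number field of degree at most $32$ with infinitely many Diophantine octuples. To our knowledge, the largest tuples
previously known to occur infinitely often in a fixed number field were sextuples. The new elements are the
$x$-coordinates of a coset of a subgroup of order $4$ or $5$ on the elliptic curve induced by the triple. We show that
translates of a point on this curve give infinite families of size at most $6$ over $\Q$, at most $7$ over $\Q(i)$ and at
most $8$ over any number field. The existence of a septuple in $\Q$ remains open.
\end{abstract}

\maketitle

\section{Results}

A \emph{Diophantine $m$-tuple} in a number field $K$ is a set $\{a_1,\dots,a_m\}$ of $m$ distinct nonzero elements of $K$
such that $a_ja_l+1$ is a square in $K$ whenever $j\ne l$. Let $M(K)$ be the supremum of the integers $m$ for which $K$
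contains infinitely many Diophantine $m$-tuples. Euler showed that $M(\Q)\ge5$, Gibbs \cite{G1} found the first rational
sextuple, and Dujella, Kazalicki, Miki\'c and Szikszai \cite{DKMS} proved that $M(\Q)\ge6$. No rational septuple is known
(see \cite{Dbook,DKP}), and we are not aware of a number field for which the bound $M(K)\ge6$ has been improved.

A Diophantine triple $\{a,b,c\}$ in $K$ induces the elliptic curve
\[
E:\ y^2=(ax+1)(bx+1)(cx+1),
\]
whose $2$-torsion is defined over $K$. We use the following points of $E(K)$, with either sign of the square root:
\[
A=\Bigl(-\frac1a,\,0\Bigr),\qquad P=(0,1),\qquad
S=\Bigl(\frac1{abc},\ \frac{\sqrt{(ab+1)(ac+1)(bc+1)}}{abc}\Bigr).
\]

\begin{theorem}[Septuples]\label{thm:A}
There are infinitely many $k\in\Q\setminus\{0,\pm1\}$ for which $1-k^2$ and $1-k-k^2$ are squares in $\Q$. For each such
$k$ the numbers
\[
a=\frac{i\,(1-k^2)}{k},\qquad b=\frac{i\,k^2}{1-k},\qquad c=\frac{i}{k(1+k)}
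\]
form a Diophantine triple in $\Q(i)$, the point $S$ has order $4$, and $P$ has infinite order. For all but finitely many
odd integers $n$, the set
\[
\{a,\ b,\ c,\ x(nP),\ x(nP+S),\ x(nP+2S),\ x(nP+3S)\}
\]
is a Diophantine septuple in $\Q(i)$, and infinitely many of these septuples are distinct. Thus $M(\Q(i))\ge7$.
\end{theorem}

\begin{theorem}[Octuples]\label{thm:B}
Let $\theta$ be a root of $\theta^4-2\theta-1$, let
\[
K=\Q\bigl(i,\ \theta,\ \sqrt{\theta^2-1},\ \sqrt{\theta^2-2\theta}\,\bigr),
\]
and put
\[
a=i\,(\theta^2-1),\qquad b=i\,\frac{\theta^3+\sqrt{\theta^2-2\theta}}{2\theta},\qquad
c=i\,\frac{\theta^3-\sqrt{\theta^2-2\theta}}{2\theta}.
\]
Then $\{a,b,c\}$ is a Diophantine triple in $K$, the point $S$ has order $5$, and $P$ has infinite order. For all but
finitely many odd integers $n$, the set
\[
\{a,b,c\}\cup\{x(nP+jS):0\le j\le4\}
\]
is a Diophantine octuple in $K$, and infinitely many of these octuples are distinct. Thus $M(K)\ge8$.
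\end{theorem}

\begin{theorem}[Limits of the construction]\label{thm:C}
Let $E$ be induced by a Diophantine triple in a number field $K$, and let $\cA\subset E(K)$ be a finite set. Suppose that
for infinitely many $T\in E(K)$ all the numbers
\[
x(T+Q)\,x(T+Q')+1\qquad(Q,Q'\in\cA,\ Q\ne Q')
\]
are squares in $K$. Then $\#\cA\le5$. If $K=\Q(i)$ then $\#\cA\le4$, and if $K=\Q$ then $\#\cA\le3$.
\end{theorem}

The three bounds are attained, by Theorem~\ref{thm:B}, Theorem~\ref{thm:A} and \cite{DKMS} respectively. The septuples of
Theorem~\ref{thm:A} are purely imaginary, which gives a statement over $\Q$.

\begin{corollary}\label{cor:A}
There are infinitely many sets $\{u_1,\dots,u_7\}$ of seven distinct nonzero rational numbers such that $|u_ju_l-1|$ is
the square of a rational number whenever $j\ne l$.
\end{corollary}

For example, $k=3/5$ and $n=3$ give the Diophantine septuple
\begin{equation}\label{eq:ex}
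\Bigl\{\frac{16\,i}{15},\ \ \frac{9\,i}{10},\ \ \frac{25\,i}{24},\ \ \frac{480704\,i}{547215},\ \
\frac{450450\,i}{516961},\ \ \frac{1374025\,i}{1236696},\ \ \frac{3296631\,i}{3433960}\Bigr\}.
\end{equation}
Its $21$ square roots are listed in Section~\ref{sec:comp}.

\section{Lower bounds}\label{sec:lower}

\subsection*{Translation by $S$}
Let $a,b,c\in K$ be distinct and nonzero. Let $Q,T$ be points of $E$ with $O\notin\{Q,T,T+Q\}$, and let $y=\lambda x+\nu$
be the line through $Q$ and $T$ (the tangent if $Q=T$). Then
\[
(ax+1)(bx+1)(cx+1)-(\lambda x+\nu)^2=abc\,\bigl(x-x(Q)\bigr)\bigl(x-x(T)\bigr)\bigl(x-x(T+Q)\bigr),
\]
and setting $x=0$ gives
\begin{equation}\label{eq:line}
abc\;x(Q)\,x(T)\,x(T+Q)=\nu^2-1 .
\end{equation}
This is \cite[Proposition 1]{DKMS}.

We also need two standard facts about a curve $\eta^2=(\xi-e_1)(\xi-e_2)(\xi-e_3)$ with distinct $e_j\in K$; see
\cite[Chapter IV]{K} and \cite[Section X.1]{Sil}. First, the map $T\mapsto\xi(T)-e_j$, for $T\ne O,(e_j,0)$, extends to a
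homomorphism from the group of $K$-points to $K^\times/K^{\times2}$. Second, a $K$-point $T\ne O$ is twice a $K$-point if
and only if the three numbers $\xi(T)-e_j$ are squares in $K$. They apply to $E$, because $\xi=abc\,x$ and $\eta=abc\,y$
satisfy
\begin{equation}\label{eq:monic}
\eta^2=(\xi+bc)(\xi+ac)(\xi+ab).
\end{equation}
The next lemma is due to Dujella \cite{D97,D01}; see also \cite[Section 2]{DKMS}.

\begin{lemma}\label{lem:S}
Let $\{a,b,c\}$ be a Diophantine triple in $K$. Then $S\in2E(K)$. If $T\in P+2E(K)$ and $T\ne O,-S$, then the numbers
\[
a\,x(T)+1,\qquad b\,x(T)+1,\qquad c\,x(T)+1,\qquad x(T)\,x(T+S)+1
\]
are squares in $K$.
\end{lemma}

\begin{proof}
Since $\xi(S)=1$, the three factors in \eqref{eq:monic} are squares at $S$, so $S\in2E(K)$. We have $\xi+bc=bc\,(ax+1)$,
and the value of this function at $P$ is $bc$. Hence $a\,x(T)+1$ is zero or lies in $K^{\times2}$, and the same holds for
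$b$ and $c$. For $Q=S$, formula \eqref{eq:line} reads $x(T)\,x(T+S)+1=\nu^2$.
\end{proof}

\subsection*{Translation by $2S$}
Both Theorem~\ref{thm:A} and Theorem~\ref{thm:B} rest on the following lemma. Note that $abc=-i$ means $x(S)=i$.

\begin{lemma}\label{lem:2S}
Let $i\in K$, and let $\{a,b,c\}$ be a Diophantine triple in $K$ with $abc=-i$ and $2S\ne O$. Assume that
$x(S+A)=\pm i$ and that $a\,x(2S)$ is a nonzero square in $K$. Then $x(T)\,x(T+2S)+1$ is a square in $K$ for every
$T\in P+2E(K)$ outside $\{O,A,-S,-2S\}$.
\end{lemma}

\begin{proof}
Let $f\in K(E)$ be the function $T\mapsto x(T)\,x(T+2S)+1$. As $x(2S)\ne0$, it has double poles at $O$ and $-2S$, and it
has no other poles. It is invariant under the involution $T\mapsto-2S-T$, so its order at every fixed point of this
involution is even. The points $-S$ and $A-S$ are distinct fixed points, and
\[
f(-S)=x(S)^2+1=0,\qquad f(A-S)=x(S+A)^2+1=0 .
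\]
Since $f$ has degree $4$, it follows that
\[
\dv f=2(-S)+2(A-S)-2(O)-2(-2S).
\]
Now $\dv(ax+1)=2(A)-2(O)$, so the divisor of $f/(ax+1)$ is $2\Delta$, where
\[
\Delta=(-S)+(A-S)-(-2S)-(A).
\]
The divisor $\Delta$ is defined over $K$, has degree $0$ and sums to $O$. Hence $\Delta=\dv g$ for some $g\in K(E)$. None
of the four points in $\Delta$ is $O$, because $2S\ne O$, so we may normalise $g$ by $g(O)=1$. The value of $f/(ax+1)$ at
$O$ is $x(2S)/a$. Therefore
\[
f=\frac{x(2S)}{a}\,(ax+1)\,g^2 .
\]
The first factor is a square by assumption, the second is a square at $T$ by Lemma~\ref{lem:S}, and $g$ is regular at $T$.
\end{proof}

\begin{lemma}\label{lem:coset}
In addition to the hypotheses of Lemma~\ref{lem:2S}, assume that $S$ has order $m\in\{4,5\}$ and that $P$ has infinite
order. Then
\[
\{a,b,c\}\cup\{x(nP+jS):0\le j<m\}
\]
is a Diophantine $(m+3)$-tuple in $K$ for all but finitely many odd $n$, and infinitely many of these tuples are distinct.
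\end{lemma}

\begin{proof}
For odd $n$ the points $T_j=nP+jS$ have infinite order, and they lie in $P+2E(K)$ since $S\in2E(K)$. By
Lemma~\ref{lem:S}, the numbers $a\,x(T_j)+1$, $b\,x(T_j)+1$ and $c\,x(T_j)+1$ are squares. Every nonzero residue modulo
$m$ is $\pm1$ or $\pm2$, so any two of the $T_j$, taken in a suitable order, differ by $S$ or by $2S$.
Lemmas~\ref{lem:S} and~\ref{lem:2S} show that $x(T_j)\,x(T_l)+1$ is a square for $j\ne l$.

An equality $x(T_j)=x(T_l)$ with $j\ne l$ would give $T_j=-T_l$, so that $2nP$ would be a torsion point. Thus the $m$ new
elements are distinct. As $n$ and $j$ vary, the points $nP+jS$ are all different, and $x$ takes each value at most twice.
So only finitely many $n$ produce an element of $\{0,a,b,c\}$, and each set arises from only finitely many $n$.
\end{proof}

\subsection*{The septuples}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Consider the curve $q^2=p\,(p^2-8p+20)$. Twice the point $(p,q)=(4,4)$ has $p=1/4$, so by the Lutz--Nagell theorem the
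curve has infinitely many rational points. For $p\ne0$ put
\[
t=\frac{q}{2p},\qquad v=\frac p4-\frac5p .
\]
Then $t^2+2=p/4+5/p$, so $(t^2+2)^2-v^2=5$, that is, $v^2=t^4+4t^2-1$. Consequently
\[
k=\frac{1-t^2}{1+t^2}\quad\text{satisfies}\quad 1-k^2=\Bigl(\frac{2t}{1+t^2}\Bigr)^2,\qquad
1-k-k^2=\Bigl(\frac{v}{1+t^2}\Bigr)^2 .
\]
As $k$ is a non-constant function on the curve, we obtain infinitely many values of $k$. The points with $p=4$ and
$p=1/4$ give $k=3/5$ and $k=-273/305$.

Now fix $k\in\Q\setminus\{0,\pm1\}$ with $1-k^2=z^2$ and $1-k-k^2=w^2$, where $z,w\in\Q$. Both $z$ and $w$ are nonzero. We
have $abc=-i$ and
\[
ab+1=w^2,\qquad ac+1=\Bigl(\frac{iw}{k}\Bigr)^2,\qquad bc+1=\Bigl(\frac wz\Bigr)^2 .
\]
Put $\rho=w/(kz)$ and substitute
\begin{equation}\label{eq:sub}
x=i\Bigl(\frac{k}{1-k^2}-\rho^2U\Bigr),\qquad y=\rho^3V .
\end{equation}
Using
\[
\frac{1-k}{k^2}-\frac{k}{1-k^2}=\rho^2,\qquad k(1+k)-\frac{k}{1-k^2}=k^4\rho^2,
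\]
we find
\[
ax+1=\frac{1-k^2}{k}\,\rho^2U,\qquad bx+1=\frac{k^2}{1-k}\,\rho^2(U+1),\qquad cx+1=\frac{\rho^2(U+k^4)}{k(1+k)} .
\]
The numbers $0,1,k^4$ are distinct, so $a,b,c$ are distinct and form a Diophantine triple in $\Q(i)$. The substitution
identifies $E$ with
\[
E_k:\ V^2=U(U+1)(U+k^4),
\]
and in these coordinates
\[
A=(0,0),\qquad P=\Bigl(\frac{k^3}{w^2},\ \frac{k^3z^3}{w^3}\Bigr),\qquad S=\bigl(-k^2,\ \pm k^2(1-k^2)\bigr).
\]
All three points lie in $E_k(\Q)$. The duplication formula $U(2T)=(U^2-k^4)^2/(4V^2)$ gives $2S=A$. Hence $S$ has order
$4$, and
\[
x(S+A)=x(-S)=i,\qquad a\,x(2S)=-1=i^2 .
\]
So the hypotheses of Lemma~\ref{lem:2S} hold.

It remains to show that $P$ has infinite order. The point $O$ and the seven points with $U\in\{0,-1,-k^4,\pm k^2\}$ form a
subgroup $H\cong\Z/2\Z\times\Z/4\Z$ of $E_k(\Q)$. By Mazur's theorem \cite{M}, the torsion subgroup of $E_k(\Q)$ is either
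$H$ or $\Z/2\Z\times\Z/8\Z$. In the second case a point with $U=\pm k^2$ lies in $2E_k(\Q)$, so $U$ and $U+1$ are rational
squares at that point. Then $U=k^2$, and $1-k^4=(1+k^2)z^2$ is a nonzero square with $k\ne0$. This contradicts Fermat's
theorem that a difference of two nonzero fourth powers is never a nonzero square. So the torsion subgroup is $H$.

Finally $P\notin H$. Indeed $V(P)\ne0$, and $U(P)=\pm k^2$ would mean $1-k-k^2=\pm k$, which has no rational solution
other than $k=\pm1$. Lemma~\ref{lem:coset} with $m=4$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
The points $nP+jS$ lie in $E_k(\Q)$, so by \eqref{eq:sub} each septuple of Theorem~\ref{thm:A} has the form
$\{iu_1,\dots,iu_7\}$ with $u_j\in\Q$. The rational numbers $1-u_ju_l$ are squares in $\Q(i)$, hence rational squares up
to sign.
\end{proof}

\section{Octuples: proof of Theorem~\ref{thm:B}}\label{sec:eight}

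The number $\pi=\theta-1$ is a root of $\pi^4+4\pi^3+6\pi^2+2\pi-2$, which is an Eisenstein polynomial at $2$. In
particular $\theta$ has degree $4$, and $[K:\Q]\le32$. Put $d=\theta^2-1$. Then $d\ne0,\pm1$, and
$d(d+2)=\theta^4-1=2\theta$, so
\begin{equation}\label{eq:d}
d^2(d+2)^2=4(d+1).
\end{equation}
From $4/d=2\theta+2/\theta$ we get $\theta^4-4/d=(\theta^2-2\theta)/\theta^2$. Hence
\[
a=id,\qquad b+c=i(d+1),\qquad bc=-1/d,\qquad abc=-i .
\]
With $x=iX$ the equation of $E$ becomes
\begin{equation}\label{eq:E5}
y^2=(1-dX)\Bigl(1-(d+1)X+\frac{X^2}{d}\Bigr)=1-(2d+1)X+\Bigl(d^2+d+\frac1d\Bigr)X^2-X^3 .
\end{equation}
We have $b\ne c$ because $\theta\ne0,2$. The quadratic factor takes the nonzero value $(1-d^2)/d^3$ at $X=1/d$, so
$a\ne b,c$. Thus $E$ is an elliptic curve. By \eqref{eq:line}, if a line $y=\lambda X+\nu$ meets $E$ at $X_1,X_2,X_3$, then
\begin{equation}\label{eq:X}
X_1X_2X_3=1-\nu^2 .
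\end{equation}

\subsection*{The point of order five}
Let $S$ be the point with $X=1$ and $y=y_0$, where $y_0=(1-d)\,\theta/\sqrt d\in K$. It lies on \eqref{eq:E5}, since
$y_0^2=(1-d)^2(1+d)/d$. The tangent at $S$ is
\[
y=\frac{y_0}{1-d^2}\,\bigl((1-d-d^2)X+d\bigr),
\]
for which $\nu^2=d/(1+d)$. By \eqref{eq:X},
\[
X(2S)=\frac1{1+d},\qquad y(2S)=-\frac{y_0}{(1-d)(1+d)^2}.
\]
The line through $S$ and $2S$ has
\[
\nu=-\frac{y_0\,(2-d^2)}{d\,(1-d^2)},\qquad \nu^2=\frac{(2-d^2)^2}{d^3(1+d)},\qquad\text{so}\qquad
X(3S)=\frac{d^3+4d^2-4}{d^3}.
\]
The equation $X(3S)=X(2S)$ is therefore equivalent to $d^4+4d^3+4d^2-4d-4=0$, which is \eqref{eq:d}. Since $S\ne O$, we
conclude that $3S=-2S$, and $S$ has order $5$.

In particular $S=2\cdot3S\in2E(K)$. On the model \eqref{eq:monic} we have $\xi(S)=1$, so $bc+1$, $ac+1$ and $ab+1$ are
squares in $K$. Thus $\{a,b,c\}$ is a Diophantine triple, and $S$ is the point so named in Section~1.

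The line through $S$ and $A=(1/d,0)$ has $\nu=y_0/(1-d)$ and $\nu^2=(1+d)/d$. By \eqref{eq:X} we get $X(S+A)=-1$. Hence
\[
x(S+A)=-i,\qquad a\,x(2S)=-\frac{d}{1+d}=\Bigl(\frac{i\sqrt d}{\theta}\Bigr)^2,
\]
and the hypotheses of Lemma~\ref{lem:2S} hold.

\subsection*{The point of infinite order}
The curve \eqref{eq:E5} and the point $P$ are defined over $\Q(\theta)$. Let $\operatorname{ord}$ be the valuation of this
field above $2$, normalised by $\operatorname{ord}\pi=1$. Then $\operatorname{ord}2=4$, and $d=\pi(\pi+2)$ has
$\operatorname{ord}d=2$. The coordinates $X'=-\pi^2X$, $y'=\pi^3y$ give the integral equation
\[
y'^2=X'^3+\pi^2\Bigl(d^2+d+\frac1d\Bigr)X'^2+\pi^4(2d+1)X'+\pi^6 .
\]
We apply Cassels' theorem \cite[Theorem VII.3.4]{Sil}. It says that a torsion point whose order is not a power of $2$ has
$\operatorname{ord}X'\ge0$, and that a point of order $2^e>1$ has $\operatorname{ord}X'\ge-2\lfloor4/2^{e-1}\rfloor$. For
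a point of order $2$ we even have $\operatorname{ord}X'\ge0$, because $X'$ is then a root of a monic integral cubic. So
every torsion point other than $O$ has $\operatorname{ord}X'\ge-4$.

The tangent to \eqref{eq:E5} at $P$ is $y=1-(2d+1)X/2$, which gives
\[
X(2P)=d^2+d+\frac1d-\frac{(2d+1)^2}{4}=\frac1d-\frac14 .
\]
Thus $\operatorname{ord}X'(2P)=2-8=-6$, and $P$ has infinite order. Theorem~\ref{thm:B} now follows from
Lemma~\ref{lem:coset} with $m=5$.\qed

\section{Upper bounds}\label{sec:upper}

\subsection*{The possible translations}
Call a point $Q\ne O$ of $E$ \emph{exceptional} if there are two distinct points $T_1,T_2\in E(\overline K)$ with
\[
2T_1=2T_2=-Q,\qquad x(T_1)^2=x(T_2)^2=-1 .
\]
If $x(T_1)=x(T_2)$, then $T_2=-T_1$ and $Q$ has order $2$. The point $2S$ in Lemma~\ref{lem:2S} is exceptional.

\begin{lemma}\label{lem:class}
Let $O\ne Q\in E(K)$, and suppose that $x(T)\,x(T+Q)+1$ is a square in $K$ for infinitely many $T\in E(K)$. Then $Q=\pm S$
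or $Q$ is exceptional. The curve $E$ has at most two exceptional points.
\end{lemma}

\begin{proof}
Put $f(T)=x(T)\,x(T+Q)+1$. If $f$ had a zero or a pole of odd order, then $\sqrt f$ would define a ramified double cover
of $E$. This curve would have genus at least $2$ and infinitely many $K$-points, contrary to Faltings' theorem \cite{F}.
So all zeros and poles of $f$ have even order.

The zeros $\pm P$ of $x$ are simple, so $f$ would have a simple pole at $O$ if $x(Q)=0$. Hence $\gamma=abc\,x(Q)$ is
nonzero, and \eqref{eq:line} gives
\[
\gamma f=\nu^2-(1-\gamma).
\]
Here $\nu=y(Q)-\lambda\,x(Q)$, where the slope $\lambda$ is a function of $T$ with simple poles at $O$ and $-Q$ and no
others. So $\nu$ has degree $2$. It is invariant under $T\mapsto-Q-T$, and its ramification points are therefore the four
solutions of $2T=-Q$.

If $\gamma=1$, then $Q=\pm S$. Otherwise the two distinct numbers $\pm\sqrt{1-\gamma}$ must both be branch values of
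$\nu$. So $f$ vanishes at two distinct points $T_1,T_2$ with $2T_j=-Q$. At these points $f(T_j)=x(T_j)^2+1$, and $Q$ is
exceptional.

For the last claim, choose $I,J\in E(\overline K)$ with $x(I)=i$ and $x(J)=-i$. The points $T_1,T_2$ attached to an
exceptional point lie in $\{\pm I,\pm J\}$. If $2I=\pm2J$, every exceptional point is $\pm2I$. If not, then
$x(T_1)=x(T_2)$, so every exceptional point has order $2$ and equals $2I$ or $2J$.
\end{proof}

\subsection*{The three bounds}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $D=\cA-\cA$. By Lemma~\ref{lem:class}, each nonzero element of $D$ is $\pm S$ or exceptional. So
$\#\cA\le\#D\le5$.

Suppose that $\#\cA\ge4$. We claim that $D$ is a subgroup. Let $Q=Q_1-Q_2$ with $Q_1,Q_2\in\cA$. The sets $\cA-Q_1$ and
$\cA-Q_2$ lie in $D$, so they have at least three common elements; that is, $\#\bigl(\cA\cap(\cA+Q)\bigr)\ge3$. Any two
subsets of $\cA$ of size $3$ meet. Hence $\cA+Q$ meets $\cA+Q'$ for all $Q,Q'\in D$, and so $Q-Q'\in D$. This proves the
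claim.

If $\#D=5$, then $E(K)$ contains $\Z/2\Z\times\Z/10\Z$. No elliptic curve has such a subgroup over $\Q$, by Mazur
\cite{M}, or over $\Q(i)$, by Najman \cite{N}. This gives the bound for $\Q(i)$. It remains to exclude $\#D=4$ when
$K=\Q$.

An exceptional point $Q\in E(\Q)$ cannot have order $2$. If it did, translation by $Q$ would induce an involution $\mu$ of
the $x$-line, defined over $\Q$, with $\mu(\infty)=x(Q)\ne0$. This involution fixes $x(T_1)$, hence both $i$ and $-i$. So
$\mu(x)=-1/x$ and $\mu(\infty)=0$, a contradiction.

Thus $S$ is the only possible point of order $2$ in $D$. It follows that $D=\{O,S,\pm Q\}$, where $S$ has order $2$ and $Q$
is exceptional of order $4$. The points $T_1,T_2$ attached to $Q$ then have different $x$-coordinates, say $x(T_1)=i$ and
$x(T_2)=-i$. Their difference has order $2$, and after permuting $a,b,c$ we may assume that it is $A$. Translation by $A$
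satisfies
\begin{equation}\label{eq:A}
\bigl(a\,x(T)+1\bigr)\bigl(a\,x(T+A)+1\bigr)=\frac{(b-a)(c-a)}{bc}.
\end{equation}
For $T=T_1$ the left side is $1+a^2$, and we obtain $a(1-bc)=b+c$. Consequently
\[
(1-bc)(ab+1)=1+b^2\ne0,\qquad(1-bc)(ac+1)=1+c^2\ne0 .
\]
Since $y(S)=0$, we must have $bc=-1$, and then $b+c=2a$. This gives
\[
y(T_1)^2=(1+ai)\bigl(1-bc+(b+c)i\bigr)=2\,(1+ai)^2 .
\]
The automorphism of $\Q(i,\sqrt2)$ that fixes $i$ and negates $\sqrt2$ therefore sends $T_1$ to $-T_1$, and $Q=-2T_1$ to
$-Q$. As $Q$ is rational, $2Q=O$. This contradicts the fact that $Q$ has order $4$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:C} concerns only families formed from a fixed triple and fixed translates of a moving point. It gives no
upper bound for $M(K)$, and it does not exclude a rational septuple.
\end{remark}

\section{How the triples arise}\label{sec:arise}

For a general point $Q$, the function $x(T)\,x(T+Q)+1$ has four simple zeros, which the involution $T\mapsto-Q-T$
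exchanges in pairs. Its square root then defines a curve of genus $3$. A zero at a fixed point of the involution is
automatically multiple, and two such zeros bring the genus down to $1$. At a fixed point the function equals $x(T)^2+1$,
and this is why $i$ appears.

We place the first zero at $T=-S$, with $Q=2S$, by imposing $abc=-i$. The second zero is at $T=A-S$, and the two theorems
correspond to the two signs in $x(S+A)=\pm i$:

\medskip
\begin{center}
\begin{tabular}{lll}
\toprule
& Theorem~\ref{thm:A} & Theorem~\ref{thm:B}\\
\midrule
$x(S)$ & $i$ & $i$\\
$x(S+A)$ & $i$ & $-i$\\
equivalent condition & $2S=A$ & $a(1-bc)=b+c$\\
order of $S$ & $4$, with no further condition & $5$, by imposing \eqref{eq:d}\\
parameters left in the triple & one & none\\
\bottomrule
\end{tabular}
\end{center}

\medskip
In the first case write $(a,b,c)=(i\alpha,i\beta,i\delta)$, so that $\alpha\beta\delta=1$. By \eqref{eq:A}, the condition
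$x(S+A)=i$ is $\alpha(\beta+\delta)=\alpha^2-\alpha+2$. It gives
\[
\alpha^2(\beta-\delta)^2=(\alpha-1)^2(\alpha^2+4).
\]
The substitution $\alpha=1/k-k$ makes $\alpha^2+4$ a square and leads to the triple of Theorem~\ref{thm:A}. Over $\Q(i)$
the numbers $ab+1$ and $ac+1$ differ by a square factor. So the three conditions for a Diophantine triple reduce to two,
and these define a curve of genus one.

\section{Comparison}

The closest earlier work is \cite{DKMS}, from which we take the idea of extending a triple by a coset of
$\langle S\rangle$. There $S$ has order $3$, so that any two points of the coset differ by $\pm S$ and Lemma~\ref{lem:S}
suffices. The authors remark that their method needs $S$ to have order $3$, and that it therefore seems unlikely to give a
rational septuple. Theorem~\ref{thm:C} confirms this for infinite families over $\Q$ with a fixed triple. Over fields
containing $i$, Lemma~\ref{lem:2S} supplies a second usable translation and allows the orders $4$ and $5$. Later families of
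rational sextuples are surveyed in \cite{DKP}.

Gibbs \cite{G2} found sets of seven rational numbers that satisfy $20$ of the $21$ conditions. Such a set becomes a
septuple once the missing square root is adjoined, but the resulting quadratic field depends on the set. In the same way,
any finite set of nonzero algebraic numbers is a Diophantine tuple in some number field. The content of
Theorems~\ref{thm:A} and~\ref{thm:B} is that one field serves for infinitely many tuples.

Torsion groups of curves induced by Diophantine triples over quadratic fields, including $\Q(i)$, were studied by Dujella,
Juki\'c Bokun and Soldo \cite{DJS}. For tuples of integers of an imaginary quadratic field, Ad\v zaga \cite{A} proved the
bound $m\le42$. Our results concern fields and do not bear on that problem.

\section{Computations and use of AI}\label{sec:comp}

Let $a_1,\dots,a_7$ be the elements of \eqref{eq:ex} in the order shown. Thus $a_4=x(3P)$, $a_5=x(3P+2S)$, and $a_6,a_7$
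are $x(3P\pm S)$. The entry in row $l$ and column $j$ of the table is a square root of $a_ja_l+1$.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{ccccccc}
\toprule
& $1$ & $2$ & $3$ & $4$ & $5$ & $6$\\
\midrule
$2$ & $\frac15$\\
$3$ & $\frac i3$ & $\frac14$\\
$4$ & $\frac{719}{2865}$ & $\frac{437}{955}$ & $\frac{167}{573}$\\
$5$ & $\frac{191}{719}$ & $\frac{334}{719}$ & $\frac{437}{1438}$ & $\frac{66511}{137329}$\\
$6$ & $\frac{293\,i}{681}$ & $\frac{7}{908}$ & $\frac{2161\,i}{5448}$ & $\frac{20149}{130071}$ & $\frac{58301}{326426}$\\
$7$ & $\frac{227\,i}{1465}$ & $\frac{2161}{5860}$ & $\frac{7\,i}{2344}$ & $\frac{110757}{279815}$ &
$\frac{170369}{421334}$ & $\frac{137329\,i}{532088}$\\
\bottomrule
\end{tabular}
\end{center}

\medskip
The entries were obtained by direct multiplication, so they check the example independently of Section~\ref{sec:lower}. No
computer algebra was used, and no proof depends on a machine calculation. The constructions and the text are the work of
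Claude, an AI system made by Anthropic.

\begin{thebibliography}{99}

\bibitem{A} N.~Ad\v zaga, \emph{On the size of Diophantine $m$-tuples in imaginary quadratic number rings},
arXiv:1807.01896.

\bibitem{D97} A.~Dujella, \emph{On Diophantine quintuples}, Acta Arith.\ \textbf{81} (1997), 69--79.

\bibitem{D01} A.~Dujella, \emph{Diophantine $m$-tuples and elliptic curves}, J.\ Th\'eor.\ Nombres Bordeaux \textbf{13}
(2001), 111--124.

\bibitem{Dbook} A.~Dujella, \emph{Diophantine $m$-tuples and Elliptic Curves}, Developments in Mathematics \textbf{79},
Springer, 2024.

\bibitem{DJS} A.~Dujella, M.~Juki\'c Bokun and I.~Soldo, \emph{On the torsion group of elliptic curves induced by
Diophantine triples over quadratic fields}, arXiv:1604.06136.

\bibitem{DKMS} A.~Dujella, M.~Kazalicki, M.~Miki\'c and M.~Szikszai, \emph{There are infinitely many rational Diophantine
sextuples}, Int.\ Math.\ Res.\ Not.\ IMRN (2017), no.~2, 490--508; arXiv:1507.00569.

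\bibitem{DKP} A.~Dujella, M.~Kazalicki and V.~Petri\v cevi\'c, \emph{Seven squares from three numbers}, arXiv:2604.08729.

\bibitem{F} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent.\ Math.\
\textbf{73} (1983), 349--366.

\bibitem{G1} P.~Gibbs, \emph{Some rational Diophantine sextuples}, Glas.\ Mat.\ Ser.\ III \textbf{41} (2006), 195--203.

\bibitem{G2} P.~Gibbs, \emph{A survey of rational Diophantine sextuples of low height}, preprint, 2016.

\bibitem{K} A.~W.~Knapp, \emph{Elliptic Curves}, Mathematical Notes \textbf{40}, Princeton University Press, 1992.

\bibitem{M} B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Inst.\ Hautes \'Etudes Sci.\ Publ.\ Math.\
\textbf{47} (1977), 33--186.

\bibitem{N} F.~Najman, \emph{Complete classification of torsion of elliptic curves over quadratic cyclotomic fields},
J.\ Number Theory \textbf{130} (2010), 1964--1968.

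\bibitem{Sil} J.~H.~Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Graduate Texts in Mathematics
\textbf{106}, Springer, 2009.

\end{thebibliography}
\end{document}
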